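\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
We study the Gabor matrix of the propagator of an arbitrary constant coefficient evolution operator satisfying the Hadamard--Petrowsky condition. Either no window gives super-polynomial off-diagonal decay, or the matrix decays like $\exp(-\eps|w-z|^r)$, where the largest admissible $r$ is a rational number determined by the complex zeros of the symbol. In the second case we also find the best constant $\eps$, over all windows, as a function of time. In particular, the sufficient condition of Cordero, Nicola and Rodino for super-exponential decay is necessary. Every rational $r\in(0,2]$ occurs.
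\end{abstract}

\title{Optimal Gabor decay for evolution operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Given a window $g\in L^2(\rd)\setminus\{0\}$, consider the wave packets
\[
\pi(z)g(y)=e^{2\pi i\xi y}g(y-x),\qquad z=(x,\xi)\in\R^{2d}.
\]
They resolve the identity, and for suitable $g$ those indexed by a lattice already form a frame \cite{G}. An operator $T$ is therefore encoded by its Gabor matrix $\langle T\pi(z)g,\pi(w)g\rangle$. The faster this matrix decays away from the diagonal, the fewer entries are needed to approximate $T$.

We are concerned with the evolution operators
\begin{equation}\label{P}
P(\partial_t,D_x)=\partial_t^m+\sum_{k=1}^m a_k(D_x)\partial_t^{m-k},\qquad D_x=\frac1{2\pi i}\partial_x,
\end{equation}
where the $a_k$ are polynomials of any degree, not all constant. Set
\[
H(\rho)=\sup\{\re\lambda:\ (\lambda,\zeta)\in\bC\times\bC^d,\ P(\lambda,\zeta)=0,\ |\im\zeta|\le\rho\}.
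\]
Our only assumption is the forward Hadamard--Petrowsky condition $H(0)<\infty$, which is equivalent to well-posedness of the Cauchy problem in $\mathcal S(\rd)$. The propagator $T_t=\sigma(t,D_x)$ is the convolution with the forward fundamental solution at time $t$. We ask for which $r$ and $\eps$ one has
\begin{equation}\label{decay}
|\langle T\pi(z)g,\pi(w)g\rangle|\le C\exp\big(-\eps|w-z|^r\big),\qquad z,w\in\R^{2d},
\end{equation}
with $T=T_t$.

Cordero, Nicola and Rodino \cite[Theorem 5.3]{CNR} proved that the stronger assumption
\begin{equation}\label{cnr}
H(\rho)\le C(1+\rho)^\nu,\qquad \rho\ge0,
\end{equation}
with $\nu\ge1$, gives \eqref{decay} with $r=\min\{2,\nu/(\nu-1)\}$ and some $\eps>0$, for Gelfand--Shilov windows and locally uniformly in $t$; see also \cite[Section 5.2.5]{CR}. Explicit constants were obtained for Gaussian windows and particular equations of heat and wave type in \cite{CNR}, by Berra \cite{Be}, and by Cordero, Giacchi and Rodino \cite{CGR}.

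There is also a classical literature on the fundamental solution itself. Gelfand and Shilov \cite{GS} bound it for parabolic systems in terms of their genus. Gindikin and Volevich \cite{GV} study, under the name of exponentially correct, the operators which remain well posed with all exponential weights. For homogeneous parabolic equations with strongly convex symbol, sharp constants are due to Evgrafov and Postnikov \cite{EP} and Barbatis and Davies \cite{BD}. Here we remove \eqref{cnr}, assume no parabolicity, and determine the best $r$ and the best $\eps$ in \eqref{decay}.

A model outside the scope of \eqref{cnr} is $\partial_t+D_x^2-iD_x^5$, for which $H(\rho)=\infty$ when $\rho>0$. A packet of frequency $\xi$ travels a distance $5t\xi^4/2\pi$ and is damped by the factor $e^{-t\xi^2}$. This suggests $r=1/2$ and $\eps=(2\pi t/5)^{1/2}$, as Example \ref{ex2} will confirm. In general one cannot treat the characteristic roots one at a time (Example \ref{ex3}), and we compare instead two distances to the characteristic variety.

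Replacing $P(\lambda,\zeta)$ by $P(\lambda+c,\zeta)$ multiplies $T_t$ by $e^{-ct}$, so we assume that $H(0)\le-1$. For $(\tau,\xi)\in\R\times\rd$ let
\begin{align*}
d_\lambda(\tau,\xi)&=\dist\big(i\tau,\{\lambda\in\bC:P(\lambda,\xi)=0\}\big)\ge1,\\
d_\zeta(\tau,\xi)&=\dist\big(\xi,\{\zeta\in\bC^d:P(i\tau,\zeta)=0\}\big).
\end{align*}
The \emph{index} $\theta_P\in\mathbb Q\cup\{-\infty\}$ is the supremum of the real numbers $\theta$ such that, for some $c>0$,
\begin{equation}\label{index}
d_\zeta(\tau,\xi)\ge c\,d_\lambda(\tau,\xi)^\theta,\qquad(\tau,\xi)\in\R\times\rd.
\end{equation}
Our main result, Theorem \ref{main}, says the following. If $\theta_P=-\infty$, then apart from a discrete set of times no window gives super-polynomial decay. Otherwise the best exponent and the best constant in \eqref{decay}, over all windows and for estimates which are locally uniform in $t>0$, are
\begin{equation}\label{r}
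r=\frac1{1-\min\{\theta_P,1/2\}}
\end{equation}
and
\begin{equation}\label{eps}
\eps_*(t)=
\begin{cases}
\frac1r(2\pi b_P)^r(t/e)^{1-r},&\theta_P<0,\\[2pt]
2\pi\rho_P,&\theta_P=0,\\[2pt]
\frac1r(2\pi)^r(\nu\kappa t)^{1-r},&0<\theta_P<1/2,\\[2pt]
\frac18\big(\sqrt{\kappa_2^2t^2+16\pi^2}-\kappa_2t\big),&\theta_P\ge1/2.
\end{cases}
\end{equation}
Here
\[
\rho_P=\sup\{\rho:H(\rho)<\infty\},\quad \nu=\frac1{\theta_P},\quad
\kappa=\lim_{\rho\to\infty}\frac{H(\rho)}{\rho^\nu},\quad
\kappa_2=\lim_{\rho\to\infty}\frac{H(\rho)}{\rho^2},
\]
and $b_P\in(0,\infty)$ is computed from the localizations of $P$ at infinity (Definition \ref{bP}).

Thus super-polynomial decay improves by itself to a bound of the form \eqref{decay}. Moreover, decay with a given exponent $r\in(1,2]$ holds if and only if \eqref{cnr} holds with $\nu=r/(r-1)$. We also show that the exponents \eqref{r} fill $\mathbb Q\cap(0,2]$, already in dimension two.

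Most of the work concerns the constant when $\theta_P<0$. We use Lagrange inversion to collect the derivatives of $\sigma$ in a power series, whose radius of convergence is fixed by a collision of zeros. Such collisions are analogous to the pinch points of Briggs \cite{Br}; see also \cite{HS}. Too fast a decay would create gaps in the series, and these are excluded by a variant of Ostrowski's overconvergence argument. The use of distances to complex zeros, of localizations at infinity and of the Tarski--Seidenberg theorem follows H\"ormander \cite{H}.

The paper is arranged as follows. Section 2 contains the algebraic preliminaries. In Section 3 we prove sharp estimates for the symbol $\sigma$. Section 4 relates the symbol of a Fourier multiplier to its Gabor matrix, with no loss in the constants. The main theorem and the examples are in Section 5.

\section{Preliminaries}

\subsection{Notations}
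We use the Fourier transform $\hat f(\xi)=\int f(x)e^{-2\pi ix\xi}dx$, and write $\zeta^2=\sum\zeta_j^2$ and $\langle\eta\rangle=(1+|\eta|^2)^{1/2}$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided inequalities up to constants. By $[z^k]f$ we mean the $k$-th Taylor coefficient of $f$ at $z=0$. A set of times is \emph{discrete} if it is finite in every bounded interval.

Let $\lambda_1(\zeta),\dots,\lambda_m(\zeta)$ be the roots of $P(\cdot,\zeta)$. For $t>0$ the symbol of the propagator is the entire function
\begin{equation}\label{sigma}
\sigma(t,\zeta)=\frac1{2\pi i}\oint\frac{e^{t\lambda}}{P(\lambda,\zeta)}\,d\lambda,
\end{equation}
where the contour surrounds all the roots. As a function of $t$ it is the convolution of the $e^{t\lambda_j(\zeta)}1_{t\ge0}$, so that
\begin{equation}\label{up}
|\sigma(t,\zeta)|\le\frac{t^{m-1}}{(m-1)!}\,e^{tH(\rho)},\qquad|\im\zeta|\le\rho.
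\end{equation}
In particular $T_t$ is bounded on $L^2(\rd)$.

\subsection{Semialgebraic functions and zeros of polynomials}
We use the following consequences of the Tarski--Seidenberg theorem; see \cite{BCR} and \cite[Appendix A.2]{H}. Suprema and infima of semialgebraic families are semialgebraic. From a semialgebraic family of non-empty sets one can select a point depending semialgebraically on the parameter. A semialgebraic function of $\rho$ is given for large $\rho$ by a convergent Puiseux series. Hence it vanishes for large $\rho$, or it is asymptotic to $c\rho^a$ with $c\ne0$ and $a\in\mathbb Q$.

If $p$ is a polynomial and $p(\xi)\ne0$, then by \cite[Lemma 11.1.4]{H}
\begin{equation}\label{dist}
\dist\big(\xi,\{\zeta\in\bC^d:p(\zeta)=0\}\big)^{-1}\asymp\max_{\alpha\ne0}\Big|\frac{\partial^\alpha p(\xi)}{p(\xi)}\Big|^{1/|\alpha|},
\end{equation}
with constants depending only on $d$ and on a bound for the degree.

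\subsection{The index}
If $\inf\{d_\zeta:d_\lambda\le M\}=0$ for some $M$, then \eqref{index} fails for all $\theta$ and $\theta_P=-\infty$. Otherwise the semialgebraic function $M\mapsto\inf\{d_\zeta:d_\lambda=M\}$ is positive. It is finite for large $M$, because $P(i\tau,\cdot)$ is non-constant for large $\tau$. It follows that $\theta_P$ is rational, that
\begin{equation}\label{attained}
\inf\{d_\zeta:d_\lambda=M\}\asymp M^{\theta_P}\qquad\text{for large }M,
\end{equation}
and that \eqref{index} holds exactly for $\theta\le\theta_P$.

Given $\theta\in\R$, we define for $M\ge1$ the rescaled polynomials
\[
P_{\tau,\xi,M}(\mu,v)=\frac{P(i\tau+M\mu,\xi+M^\theta v)}{\Pi(\tau,\xi,M)},\qquad
\Pi(\tau,\xi,M)=\prod_{j=1}^m\big(M+|\lambda_j(\xi)-i\tau|\big).
\]
With $\mu_j=(\lambda_j(\xi)-i\tau)/M$ we have $\re\mu_j<0$ and
\begin{equation}\label{prod}
P_{\tau,\xi,M}(\mu,0)=\prod_{j=1}^m\frac{\mu-\mu_j}{1+|\mu_j|}.
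\end{equation}
For $\mu$ in a bounded set this product is uniformly bounded. It is also bounded away from zero as long as $\mu$ keeps a fixed distance from the $\mu_j$, for instance at $\mu=1$.

\begin{lemma}\label{bounded}
Assume \eqref{index} and fix $K\ge1$. If $\theta\ge0$, the polynomials $P_{\tau,\xi,M}$ have uniformly bounded coefficients. If $\theta<0$, the same holds for those with $d_\lambda(\tau,\xi)\le KM$.
\end{lemma}

\begin{proof}
At least $m+1$ of the points $\mu=ip$, $p=0,\dots,2m$, have distance at least $1/2$ from all the $\mu_j$. For these $p$ we have $d_\lambda(\tau+Mp,\xi)\ge M/2$, and in the second case also $d_\lambda(\tau+Mp,\xi)\le(K+2m)M$. Hence $d_\zeta(\tau+Mp,\xi)\gtrsim M^\theta$, so that $P_{\tau,\xi,M}(ip,\cdot)$ has no zeros in a fixed ball about the origin. Its coefficients are bounded, by \eqref{dist} and \eqref{prod}. Lagrange interpolation in $\mu$ concludes the proof.
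\end{proof}

\begin{lemma}\label{positive}
For $\theta>0$, condition \eqref{index} is equivalent to $H(\rho)\le C(1+\rho)^{1/\theta}$ for some $C$. For $\theta=0$, it is equivalent to $\rho_P>0$.
\end{lemma}

\begin{proof}
In both cases the condition on $H$ says that, for some $c>0$ and $M_0\ge1$,
\begin{equation}\label{free}
P(\lambda,\zeta)\ne0\quad\text{if }\re\lambda\ge M_0\text{ and }|\im\zeta|\le c(\re\lambda)^\theta.
\end{equation}
Assume \eqref{index}. By Lemma \ref{bounded} and \eqref{prod}, $P_{\tau,\xi,M}(1,v)\ne0$ for $v$ in a fixed ball, which gives \eqref{free}.

Conversely, assume \eqref{free} and take $M=M_0d_\lambda(\tau,\xi)$. For $\mu=1,\dots,m+1$ the polynomial $P_{\tau,\xi,M}(\mu,\cdot)$ has no zeros in $|v|\le c$. As above, $P_{\tau,\xi,M}$ has bounded coefficients. Since $|\mu_j|\ge1/M_0$, we have $|P_{\tau,\xi,M}(0,0)|\gtrsim1$. Hence $d_\zeta(\tau,\xi)\gtrsim M^\theta$.
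\end{proof}

The function $H$ is non-decreasing and semialgebraic, so it grows at most polynomially if it is finite everywhere. We deduce that $0<\rho_P<\infty$ when $\theta_P=0$. When $\theta_P>0$ we deduce that $H(\rho)\sim\kappa\rho^\nu$, with $\nu=1/\theta_P$ and $0<\kappa<\infty$.

\section{Sharp estimates for the symbol}

From now on $\theta=\theta_P$.

\subsection{Growth along semialgebraic curves}
Let $\zeta(\rho)\in\bC^d$ be a semialgebraic curve, defined for large $\rho$, and label the roots $\lambda_j(\zeta(\rho))$ semialgebraically. We put two roots in the same \emph{cluster} if their difference is bounded as $\rho\to\infty$. Fix $\alpha\in\mathbb N^d$. By \eqref{sigma},
\[
\partial_\zeta^\alpha\sigma(t,\zeta(\rho))=\sum_{\mathcal C}\sigma_{\mathcal C}(t,\rho),
\]
where $\sigma_{\mathcal C}$ is the sum of the residues of $e^{t\lambda}\partial^\alpha_\zeta(1/P)$ at the roots in the cluster $\mathcal C$. Different clusters cannot cancel each other.

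\begin{lemma}\label{cluster}
Fix $t>0$ and suppose that $\sigma_{\mathcal C}(t,\rho)\ne0$ for arbitrarily large $\rho$. Then $|\sigma_{\mathcal C}(t,\rho)|\asymp\rho^ae^{t\re\lambda(\rho)}$ for some $a\in\mathbb Q$, where $\lambda(\rho)$ is any root in $\mathcal C$, and
\[
\limsup_{\rho\to\infty}\frac{|\partial_\zeta^\alpha\sigma(t,\zeta(\rho))|}{|\sigma_{\mathcal C}(t,\rho)|}\ge1.
\]
If $\alpha=0$, the assumption holds for all $t$ outside a discrete set.
\end{lemma}

\begin{proof}
After replacing $\rho$ by a power, $\zeta(\rho)$ and the roots are meromorphic at $\rho=\infty$. The roots of a cluster have the form $p_{\mathcal C}(\rho)+O(1)$, where the $p_{\mathcal C}$ are distinct polynomials without constant term. For $K$ large we have $\sigma_{\mathcal C}=e^{tp_{\mathcal C}}A_{\mathcal C}$, where
\[
A_{\mathcal C}(t,\rho)=\frac1{2\pi i}\oint_{|\mu|=K}e^{t\mu}\,\partial_\zeta^\alpha(1/P)\big(p_{\mathcal C}(\rho)+\mu,\zeta(\rho)\big)\,d\mu.
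\]
This function is holomorphic in a region $|\rho|\ge\rho_0$ independent of $t$, and has at most a pole at infinity. So every term which is not identically zero is asymptotic to $c_{\mathcal C}\rho^{n_{\mathcal C}}e^{tp_{\mathcal C}(\rho)}$, with $c_{\mathcal C}\ne0$.

The terms of largest order of magnitude share the same $n_{\mathcal C}$ and the same $\re p_{\mathcal C}$. Their polynomials $\im p_{\mathcal C}$ therefore have non-constant differences. For the sum over these terms, the mean of $|\sum c_{\mathcal C}e^{it\im p_{\mathcal C}}|^2$ on $[R,2R]$ tends to $\sum|c_{\mathcal C}|^2$ as $R\to\infty$. This proves the inequality.

If $\alpha=0$, then $A_{\mathcal C}(\cdot,\rho_0)$ is a non-zero exponential polynomial. The assumption can fail only at its zeros.
\end{proof}

\begin{proposition}\label{lower}
The following holds for all $t>0$ outside a discrete set.
\begin{itemize}
\item[(i)] If $\theta>0$, then $\displaystyle\limsup_{\rho\to\infty}\rho^{-\nu}\log\sup_{|\im\zeta|\le\rho}|\sigma(t,\zeta)|\ge\kappa t$.
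\item[(ii)] If $\theta=0$, then $\sigma(t,\cdot)$ is unbounded on $|\im\zeta|\le\rho$ for every $\rho>\rho_P$.
\item[(iii)] If $\theta=-\infty$, then $\partial_\xi^\alpha\sigma(t,\cdot)$ is unbounded on $\rd$, for some $\alpha$ independent of $t$.
\end{itemize}
\end{proposition}

\begin{proof}
For (i), select a semialgebraic curve with $|\im\zeta(\rho)|\le\rho$ on which some root has real part at least $H(\rho)-1$. For (ii), select one with $|\im\zeta(\rho)|\le\rho_P+1/\rho$ on which some root has real part at least $\rho$. Then apply Lemma \ref{cluster} with $\alpha=0$.

For (iii), select a semialgebraic curve $(\tau(\rho),\xi(\rho))$ on which $d_\lambda$ is bounded and $d_\zeta\le1/\rho$. Define $\delta(\rho)$ by
\[
\delta^{-1}=\max_{j\ge0,\ \alpha\ne0}\Big|\frac{\partial_\lambda^j\partial_\xi^\alpha P(i\tau,\xi)}{P(i\tau,\xi)}\Big|^{1/|\alpha|},
\]
so that $\delta\lesssim1/\rho$ by \eqref{dist}. The polynomials $P(i\tau+\mu,\xi+\delta v)/P(i\tau,\xi)$ have bounded coefficients, by the choice of $\delta$ and because $d_\lambda\ge1$. Being semialgebraic in $\rho$, they converge to a polynomial $Q(\mu,v)$. It depends on $v$, again by the choice of $\delta$. It depends on $\mu$, since $Q(0,0)=1$ and $Q(\cdot,0)$ has a zero.

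Choose $v_0\in\rd$ at which the leading coefficient of $Q$ with respect to $\mu$ does not vanish. As $1/Q$ is not a polynomial in $v$, there are $\alpha$ with $|\alpha|$ arbitrarily large and $\partial_v^\alpha(1/Q)(\cdot,v_0)\not\equiv0$. This rational function of $\mu$ vanishes at infinity, so it has a pole. Hence, for large $K$, the entire function
\[
S_\alpha(t)=\frac1{2\pi i}\oint_{|\mu|=K}e^{t\mu}\partial_v^\alpha(1/Q)(\mu,v_0)\,d\mu
\]
is not identically zero. Along the real curve $\zeta(\rho)=\xi+\delta v_0$, the roots at bounded distance from $i\tau$ form a cluster, with
\[
\sigma_{\mathcal C}(t,\rho)=e^{it\tau}P(i\tau,\xi)^{-1}\delta^{-|\alpha|}\big(S_\alpha(t)+o(1)\big).
\]
Since $|P(i\tau,\xi)|\lesssim\rho^N$ for some $N$, this tends to infinity if $|\alpha|>N$ and $S_\alpha(t)\ne0$. Lemma \ref{cluster} gives (iii).
\end{proof}

\subsection{Pinch radii}
In the rest of this section $z$ and $w$ are complex numbers. Let $Q(\mu,z)$ be a polynomial such that $Q(\cdot,0)$ has degree $l\ge1$, and put
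\[
F(\mu,w)=Q(\mu,we^\mu).
\]
For no $w$ does $F(\cdot,w)$ vanish identically. The substitution $w=ze^{-\mu}$ identifies the zero set of $F$ with the algebraic curve $X=\{Q=0\}$.

By a \emph{block} at $w$ we mean a finite set of zeros of $F(\cdot,w)$, each counted with its full multiplicity. In a \emph{continuous family} of blocks the total multiplicity is constant, and continuity is that of unordered tuples. By Rouch\'e's theorem, a block at $w_0$ belongs to a unique continuous family near $w_0$. Hence two continuous families on a connected set coincide if they do so at one point.

\begin{definition}
Let $D(0)$ be the block of all the zeros of $Q(\cdot,0)$. The \emph{pinch radius} $b(Q)\in(0,\infty]$ is the radius of the largest open disc about $0$ on which $D(0)$ extends to a continuous family of blocks $D(w)$.
\end{definition}

For an entire function $\varphi$ we set
\begin{equation}\label{f}
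f_\varphi(w)=\frac1{2\pi i}\oint\frac{\varphi(\mu)}{F(\mu,w)}\,d\mu,
\end{equation}
where the contour surrounds $D(w)$ and no other zero. Locally in $w$ the contour can be kept fixed, so $f_\varphi$ is holomorphic wherever $D$ can be continued.

Suppose that $Q_n\to Q$, with bounded degrees, and that $\varphi_n\to\varphi$ locally uniformly. The same contours, used with $Q_n$ and $\varphi_n$, define functions $f_n$. These are holomorphic near any given compact subset of the domain of $D$ when $n$ is large, and converge there uniformly to $f_\varphi$. For a fixed large $K$, their Taylor coefficients are
\begin{equation}\label{lagrange}
[w^k]f_n=\frac1{2\pi i}\oint_{|\mu|=K}\varphi_n(\mu)\,e^{k\mu}\,[z^k]\frac1{Q_n(\mu,z)}\,d\mu.
\end{equation}

\begin{lemma}\label{pinch}
{\rm(i)} There is a finite set $\Sigma\subset\bC$ such that blocks can be continued along every path in $\bC\setminus\Sigma$.

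{\rm(ii)} If $b(Q)<\infty$, there are $w_0$ with $|w_0|=b(Q)$ and $\chi\in C_c^\infty(\R)$ such that, for $\varphi(\mu)=\int\chi(u)e^{u\mu}du$, the function $f_\varphi$ is unbounded on the segment $[0,w_0)$.
\end{lemma}

\begin{proof}
The line $z=0$ is not a component of $X$, and $e^\mu$ is not algebraic. Hence $w$ is non-constant on every component, and the algebraic form $e^\mu dw=dz-z\,d\mu$ has finitely many zeros on the regular part of the reduced curve $X$. Let $\Sigma$ consist of $0$ and of the values of $w$ at these zeros and at the singular points. Over $\bC\setminus\Sigma$ the curve is locally a graph $\mu=\mu(w)$.

For large $|\mu|$, the Puiseux expansions of the branches $z=z(\mu)$ give $dw/w=(-1+O(1/\mu))\,d\mu$, whence $|d\mu/dw|\le2/|w|$. So a zero cannot escape to infinity while $w$ describes a path of finite length away from $0$. This proves (i). It also shows that $D(w)$ stays bounded when $w$ tends radially to a point of the circle $|w|=b(Q)$.

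Suppose that (ii) is false, and fix $w_0$ on this circle. Let $w\to w_0$ radially, along a sequence on which $D(w)$ converges to an $l$-tuple $D_0$. Write $F(\cdot,w)=W_wG_w$, where $W_w$ is the monic polynomial with zeros $D(w)$. Then $W_w\to W_0$, and by the maximum principle $G_w\to G_0$ locally uniformly, with $F(\cdot,w_0)=W_0G_0$. We have
\begin{equation}\label{hankel}
\det\big(f_{\mu^{i+j}\varphi}(w)\big)_{0\le i,j<l}=\pm\prod_{\mu\in D(w)}\frac{\varphi(\mu)}{G_w(\mu)}.
\end{equation}
Indeed, when $W_w$ has simple zeros this follows from the residue theorem and Vandermonde's formula. The general case follows by perturbing $W_w$.

Take for $\chi$ an approximation of the Dirac mass, so that $\varphi$ does not vanish on $D_0$. The functions $\mu^j\varphi$ correspond to $(-1)^j\chi^{(j)}$, so the left side of \eqref{hankel} is bounded. Therefore $G_0$ does not vanish on $D_0$, which means that $D_0$ is a block at $w_0$. The continuous family through $D_0$ agrees with $D$ at the points of our sequence close to $w_0$, and so extends $D$ to a small disc about $w_0$. By uniqueness these extensions fit together as $w_0$ varies. They extend $D$ to a larger disc about $0$, a contradiction.
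\end{proof}

The next lemma is the overconvergence argument mentioned in the Introduction. Given $|w_0|=1$ and $0<\rho_0<1/2$, let $Y$ be the Riemann surface obtained by attaching to the unit disc $\mathbb D$ the sector
\[
w=w_0(1-\rho e^{i\phi}),\qquad0<\rho<2\rho_0,\quad|\phi|<3\pi/2,
\]
along its points with $|w|<1$. The sector is taken on the Riemann surface of the logarithm. All its points with $|w|<1$ have $|\phi|<\pi/2$.

\begin{lemma}\label{gap}
Let $f_n$ be holomorphic near any given compact subset of $Y$ for large $n$, and let $f_n\to f$ locally uniformly on $Y$. Assume that, for some $h\in(0,1)$, $c>0$ and integers $N_n\to\infty$,
\[
|[w^k]f_n|\le h^k\qquad\text{for }N_n\le k\le(1+c)N_n.
\]
Then $f$ is bounded in $\mathbb D$ near $w_0$.
\end{lemma}

\begin{proof}
Write $N=N_n$, let $S_n$ be the Taylor polynomial of $f_n$ of degree $N-1$, and consider the subharmonic functions
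\[
u_n=\frac1N\log\big|w^{-N}(f_n-S_n)\big|.
\]
For every $\beta>1$, Cauchy's inequalities give $|[w^k]f_n|\le C_\beta\beta^k$ for all $k$, if $n$ is large. Consequently
\[
e^{Nu_n}\le\frac{C_\beta\beta^N}{1-\beta|w|}\quad\text{for }|w|<\frac1\beta,\qquad
|S_n(w)|\le C_\beta N\beta^N\max\{1,|w|\}^N.
\]
It follows that the $u_n$ are locally uniformly bounded above and that $\limsup u_n\le0$ on $Y$. The upper regularization $u$ of $\limsup u_n$ is then subharmonic or identically $-\infty$, and $u\le0$. For $|w|\le1/2$ the assumption gives
\[
e^{Nu_n}\le2h^N+C'_\beta\big(\beta^{1+c}2^{-c}\big)^N,\qquad1<\beta<2.
\]
Taking $\beta$ close to $1$ we get $u(0)<0$. By the maximum principle, $u<0$ on all of $Y$.

In particular $u$ has a negative upper bound on the arc $\rho=\rho_0$, $|\phi|\le5\pi/4$. Comparison with a harmonic function gives, for some $c'>0$,
\[
u\le-c'\rho^{2/5}\cos(2\phi/5),\qquad0<\rho\le\rho_0,\quad|\phi|\le5\pi/4.
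\]
Since $\log|w|\le\rho$, we can fix $\rho$ so small that $u+\log|w|<0$ on the corresponding arc $|\phi|\le\pi$. By Hartogs' lemma, $f_n-S_n\to0$ uniformly on this arc. The arc projects onto the whole circle $|w-w_0|=\rho$. Hence the polynomials $S_n$ are uniformly bounded on that circle, and so inside it. As $S_n\to f$ in $\mathbb D$, the lemma follows.
\end{proof}

\subsection{The Gevrey case}
We now assume $-\infty<\theta<0$.

\begin{definition}\label{bP}
A \emph{localization} of $P$ is a non-zero polynomial
\[
Q(\mu,z)=\lim_{n\to\infty}c_nP(i\tau_n+M_n\mu,\ \xi_n+M_n^\theta z\omega_n),
\]
where $c_n\in\bC$, $(\tau_n,\xi_n)\in\R\times\rd$, the $\omega_n$ are unit vectors in $\rd$, $M_n\to+\infty$ and $d_\lambda(\tau_n,\xi_n)=O(M_n)$. We denote by $b_P$ the infimum of $b(Q)$ over all localizations.
\end{definition}

By Lemma \ref{bounded} and \eqref{prod}, a localization is a constant multiple of a limit of polynomials $P_{\tau_n,\xi_n,M_n}(\mu,z\omega_n)$. Moreover $Q(1,0)\ne0$ and $Q(\cdot,0)$ has a zero, so $b(Q)$ is defined.

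For a unit vector $\omega\in\rd$ put $\sigma_k(t,\xi,\omega)=[z^k]\sigma(t,\xi+z\omega)$. Given $b>0$ and a compact interval $I\subset(0,\infty)$ of positive length, we consider the estimate
\begin{equation}\label{Eb}
|\sigma_k(t,\xi,\omega)|\le Cb^{-k}(k/t)^{-\theta k},\qquad k\ge1,\ t\in I,\ \xi\in\rd,\ |\omega|=1.
\end{equation}

\begin{theorem}\label{gevrey}
We have $0<b_P<\infty$. The estimate \eqref{Eb} holds on every $I$ if $b<b_P$, and on no $I$ if $b>b_P$.
\end{theorem}

\begin{proof}
\emph{Step 1: \eqref{Eb} holds for some $b>0$.}
By \eqref{sigma},
\begin{equation}\label{sk}
\sigma_k=\frac1{2\pi i}\oint e^{t\lambda}\,[z^k]\frac1{P(\lambda,\xi+z\omega)}\,d\lambda.
\end{equation}
Let $L_j=-\re\lambda_j(\xi)\ge1$, and let $B_j$ be the disc with centre $\lambda_j(\xi)$ and radius $L_j/2$. We integrate over the boundary of $\bigcup B_j$, and call $\Gamma_j$ its part lying on $\partial B_j$.

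For $\lambda\in\Gamma_j$ we have $|\lambda-\lambda_i(\xi)|\ge L_j/8$ for every $i$. If $L_i\ge L_j/4$, this is because $\lambda$ is not inside $B_i$; otherwise it follows by comparing real parts. We apply Lemma \ref{bounded} and \eqref{prod} with $\tau=\im\lambda_j(\xi)$ and $M=L_j$. They give $|P(\lambda,\xi+z\omega)|\gtrsim\Pi\ge L_j$ for $\lambda\in\Gamma_j$ and $|z|\le cL_j^\theta$. By Cauchy's inequalities, the contribution of $\Gamma_j$ to \eqref{sk} is at most
\begin{equation}\label{arc}
C(cL_j^\theta)^{-k}e^{-tL_j/2}.
\end{equation}
Since $\sup_{L>0}L^{|\theta|k}e^{-tL/2}=(2|\theta|k/(et))^{|\theta|k}$, the claim follows.

\emph{Step 2: decomposition along a sequence.}
Consider sequences $M_n\to\infty$, $\xi_n$ and $\omega_n$. After extraction, each of the ratios
\[
\frac{\re\lambda_j(\xi_n)}{M_n},\qquad\frac{\lambda_i(\xi_n)-\lambda_j(\xi_n)}{M_n}
\]
converges or tends to infinity. Call a root \emph{deep} if the first ratio tends to infinity. Divide the other roots, if there are any, into groups indexed by $q$, two roots being in the same group if the second ratio converges. Let $\tau_{q,n}$ be the imaginary part of one root of the group $q$. By Lemma \ref{bounded}, after a further extraction,
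\[
Q_{q,n}(\mu,z):=P_{\tau_{q,n},\xi_n,M_n}(\mu,z\omega_n)
\]
converges to a localization $Q_q$.

For large $n$ the discs $B_j$ of the deep roots are disjoint from the other discs, so these roots contribute to \eqref{sk} terms bounded by \eqref{arc}. For the residues at the group $q$ we substitute $\lambda=i\tau_{q,n}+M_n\mu$. With a fixed large $K$ we obtain, uniformly for $t\in I$ and $k\asymp M_n$,
\begin{equation}\label{dec}
M_n^{\theta k}\sigma_k(t,\xi_n,\omega_n)=\sum_q\frac{\gamma_{q,n}e^{it\tau_{q,n}}}{2\pi i}\oint_{|\mu|=K}e^{tM_n\mu}[z^k]\frac1{Q_{q,n}}\,d\mu+O(\delta_n^k).
\end{equation}
Here $\gamma_{q,n}=M_n/\Pi(\tau_{q,n},\xi_n,M_n)\le1$, and $\delta_n\to0$ because $L_j/M_n\to\infty$ for the deep roots.

\emph{Step 3: \eqref{Eb} holds if $b<b_P$.}
Otherwise there are $k_n,t_n,\xi_n,\omega_n$ such that, with $M_n=k_n/t_n$,
\[
b^{k_n}M_n^{\theta k_n}|\sigma_{k_n}(t_n,\xi_n,\omega_n)|\to\infty.
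\]
By Step 1, $k_n\to\infty$. We apply \eqref{dec}, where now $t_nM_n=k_n$. By \eqref{lagrange} with $\varphi_n=1$, the integrals are $k_n$-th Taylor coefficients of functions which converge uniformly on $|w|\le b$, since $b<b(Q_q)$. So they are $O(b^{-k_n})$, a contradiction.

\emph{Step 4: \eqref{Eb} fails if $b>b_P$.}
Suppose that \eqref{Eb} holds and that $b(Q)<b$ for a localization $Q$. We may assume that $Q$ is a limit of polynomials $P_{\tau,\xi,M}(\mu,z\omega)$ with $d_\lambda(\tau,\xi)\le K_0M$. The distance from $Q$ to the set of these polynomials, for fixed $M$, is a semialgebraic function of $M$ with lower limit zero. Hence it tends to zero, and $Q$ is the limit along a semialgebraic curve $M\mapsto(\tau,\xi,\omega)$.

We apply Step 2 on this curve, with $M_n=n$ and the roots labelled semialgebraically. One of the $Q_q$ differs from $Q$ only by a constant factor and an imaginary translation in $\mu$. Such a translation rotates the variable $w$, so the pinch radius is unchanged. We can thus number the groups so that
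\[
b_1:=b(Q_1)=\min_qb(Q_q)<b.
\]
Put $\beta_{q,n}=(\tau_{q,n}-\tau_{1,n})/n$. Since all the quantities are semialgebraic in $M$, there are $N,c>0$ such that, for large $n$,
\begin{equation}\label{power}
\gamma_{1,n}\ge n^{-N},\qquad|\beta_{q,n}|\ge n^c\quad(q\ne1).
\end{equation}
After extraction, the sequences $e^{i\beta_{q,n}}$ converge.

Let $w_0,\chi,\varphi$ be given by Lemma \ref{pinch}(ii) for $Q_1$. Fix $t_1<t_2$ in the interior of $I$ and let $t_1n\le k\le t_2n$. In \eqref{dec} put $t=(k+u)/n$, multiply by $\gamma_{1,n}^{-1}e^{-it\tau_{1,n}}\chi(u)$, and integrate in $u$. By \eqref{lagrange}, the sum over $q$ becomes $[w^k]f_n$, where $f_n=\sum_qf_{q,n}$ and $f_{q,n}$ is associated with
\[
Q_{q,n}(\mu,e^{i\beta_{q,n}}z)\qquad\text{and}\qquad
\varphi_{q,n}(\mu)=\frac{\gamma_{q,n}}{\gamma_{1,n}}\,\varphi(\mu+i\beta_{q,n}).
\]
For the left side of \eqref{dec}, the estimate \eqref{Eb} gives
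\[
n^{\theta k}|\sigma_k|\le Cb^{-k}(1+u/k)^{\theta k}\lesssim b^{-k}
\]
on the support of $\chi$. Hence
\begin{equation}\label{gaps}
|[w^k]f_n|\lesssim n^Nb^{-k},\qquad t_1n\le k\le t_2n.
\end{equation}

The function $\varphi$ decreases rapidly in vertical strips. So \eqref{power} implies that $\varphi_{q,n}\to0$ locally uniformly for $q\ne1$. All the limit polynomials have pinch radius at least $b_1$. By Lemma \ref{pinch}(i), their blocks continue from the disc $|w|<b_1$ to a sufficiently small sector at $w_0$ of the kind used in Lemma \ref{gap}, since this sector is simply connected. On the resulting surface $f_n$ converges locally uniformly to the function $f_\varphi$ of $Q_1$.

As $b_1<b$, \eqref{gaps} allows us to apply Lemma \ref{gap} to $f_n(b_1w)$. We find that $f_\varphi$ is bounded on $[0,w_0)$, contrary to the choice of $\varphi$. Together with Step 1, this also proves that $b_P>0$.

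\emph{Step 5: $b_P<\infty$.}
By \eqref{attained} there are $(\tau_n,\xi_n)$ with $d_\lambda=M_n\to\infty$ and $d_\zeta\lesssim M_n^\theta$. After extraction, $P_{\tau_n,\xi_n,M_n}\to\tilde Q(\mu,v)$. We have $\tilde Q(0,0)\ne0$ by \eqref{prod}, while both $\tilde Q(\cdot,0)$ and $\tilde Q(0,\cdot)$ have zeros. So $\tilde Q$ depends on $\mu$ and on $v$.

Choose $v_0\in\rd$ at which the leading coefficient in $\mu$ does not vanish. Then choose a real unit vector $\omega$ such that $Q(\mu,z)=\tilde Q(\mu,v_0+z\omega)$ depends on $z$. By Hurwitz's theorem $d_\lambda(\tau_n,\xi_n+M_n^\theta v_0)=O(M_n)$, so $Q$ is a localization. Moreover $\deg_\mu Q=\deg Q(\cdot,0)=l$.

Suppose that $b(Q)=\infty$. The set $X_0=\{(\mu,we^\mu):w\in\bC,\ \mu\in D(w)\}$ is open and closed in $X=\{Q=0\}$, hence a union of irreducible components. On $X_0$ the function $w=ze^{-\mu}$ takes each value at most $l$ times. If $\mu$ were non-constant on one of these components, $w$ would have an essential singularity at a pole of $\mu$, contradicting Picard's theorem. So $X_0$ consists of lines $\mu=\text{const}$, and $D(w)=D(0)$ for all $w$.

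Thus $Q(\cdot,0)$ divides $Q$. Comparing degrees, we get $Q(\mu,z)=Q(\mu,0)p(z)$ with $p$ non-constant. But then $X$ is connected, and $X_0=X$ contains a line $z=\text{const}$. This contradiction shows that $b(Q)<\infty$.
\end{proof}

\section{Almost diagonalization for Fourier multipliers}

In this section $\sigma$ is an entire function which is bounded on $\rd$, and $T=\sigma(D)$. The equivalence between \eqref{decay} and regularity of $\sigma$ is proved, with unspecified constants, in \cite[Theorem 4.2]{CNR}. We need the exact constants and, in one direction, arbitrary windows.

Let $z=(x,\xi)$, $w=(x',\xi')$ and $y=x'-x$. Plancherel's theorem gives
\begin{equation}\label{matrix}
|\langle T\pi(z)g,\pi(w)g\rangle|=\Big|\int\sigma(u)\hat g(u-\xi)\overline{\hat g(u-\xi')}e^{2\pi iyu}du\Big|.
\end{equation}
For the Gaussian $g_a$ defined by $\hat g_a(u)=e^{-au^2}$, $a>0$, this equals
\begin{equation}\label{gauss}
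e^{-\frac a2|\xi-\xi'|^2}\Big|\int\sigma(u)e^{-2a(u-\frac{\xi+\xi'}2)^2}e^{2\pi iyu}du\Big|.
\end{equation}
For $r<1$ we write $s=1/r$ and consider the Gevrey estimate
\begin{equation}\label{GA}
|(\omega\cdot\partial)^k\sigma(\xi)|\lesssim A^k(k!)^s,\qquad k\ge0,\ \xi\in\rd,\ |\omega|=1.
\end{equation}
Gaussian factors do not affect $A$. Indeed, $\|(\omega\cdot\partial)^je^{-cu^2}\|_{L^1}\lesssim C^j(j!)^{1/2}$ for $c>0$, and
\begin{equation}\label{leibniz}
\sum_{j=0}^k\binom kjA^{k-j}((k-j)!)^sC^j(j!)^{1/2}\le A^k(k!)^s\sum_{j\ge0}\frac{(C/A)^j}{(j!)^{1/2}}.
\end{equation}

\begin{proposition}\label{direct}
Let $g=g_a$.

{\rm(i)} If $|\sigma(\zeta)|\le B$ for $|\im\zeta|\le\rho$, then
\[
|\langle T\pi(z)g,\pi(w)g\rangle|\le C_aB\exp\Big(-\frac a2|\xi-\xi'|^2+2a\rho^2-2\pi\rho|y|\Big).
\]

{\rm(ii)} If $r<1$, then \eqref{GA} implies \eqref{decay} for every $\eps<\frac1r(2\pi/A)^r$.
\end{proposition}

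\begin{proof}
For (i), move the integration in \eqref{gauss} to $\rd+i\rho y/|y|$; no shift is needed if $y=0$.

For (ii), integrate by parts $k$ times in the direction of $y$. By \eqref{leibniz}, the integral in \eqref{gauss} is $\lesssim(k!/R^k)^s$, where $R=(2\pi|y|/A)^r$. Take for $k$ the integer part of $R$. Then use Stirling's formula and $|w-z|^r\le|y|^r+|\xi-\xi'|^r$.
\end{proof}

\begin{proposition}\label{converse}
Let $g\in L^2(\rd)\setminus\{0\}$. If the Gabor matrix of $T$ is $O((1+|w-z|)^{-N})$, then $\partial^\alpha\sigma$ is bounded on $\rd$ for $|\alpha|<N-d$. If \eqref{decay} holds, then:
\begin{itemize}
\item[(i)] for $r<1$, \eqref{GA} holds with every $A>2\pi(r\eps)^{-1/r}$;
\item[(ii)] for $r=1$, $\sigma$ is bounded on $|\im\zeta|\le\rho$ whenever $2\pi\rho<\eps$;
\item[(iii)] for $1<r<2$ and $\nu=r/(r-1)$, uniformly in $\xi$,
\[
\log|\sigma(\xi+i\eta)|\le\frac{1+o(1)}\nu(r\eps)^{1-\nu}(2\pi|\eta|)^\nu\qquad\text{as }|\eta|\to\infty;
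\]
\item[(iv)] for $r=2$, $|\sigma(\xi+i\eta)|\lesssim\exp\big((\pi^2/\eps-4\eps)|\eta|^2\big)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $V(\xi,y)$ be the integral in \eqref{matrix} for $\xi'=\xi$. We invert the Fourier transform in $y$, multiply by $e^{-(u-\xi)^2}$ and integrate in $\xi$. With $c_g=\int|\hat g(u)|^2e^{-u^2}du>0$ we get
\begin{equation}\label{rec}
c_g\,\sigma(u)=\iint V(\xi,y)e^{-2\pi iyu}e^{-(u-\xi)^2}dy\,d\xi.
\end{equation}
The first assertion follows by differentiation. So does (i), in view of \eqref{leibniz} and of the bound
\[
\int(2\pi|y|)^je^{-\eps|y|^r}dy\lesssim\sup_y(2\pi|y|)^je^{-\eps'|y|^r}\le\big(2\pi(r\eps')^{-s}\big)^j(j!)^s,\qquad\eps'<\eps.
\]
For $r\ge1$, analytic continuation of \eqref{rec} gives
\[
|\sigma(\xi+i\eta)|\lesssim e^{|\eta|^2}\int e^{2\pi|y||\eta|-\eps|y|^r}dy,
\]
and (ii) and (iii) follow.

For (iv) we may assume that $\sigma\not\equiv0$. By \eqref{matrix} and Fourier inversion, $\sigma(u)\hat g(u-\xi)\overline{\hat g(u-\xi')}$ agrees almost everywhere with an entire function $\Psi_{\xi,\xi'}$ such that
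\begin{equation}\label{Psi}
|\Psi_{\xi,\xi'}(u+i\eta)|\lesssim\exp\big(-\eps|\xi-\xi'|^2+\pi^2|\eta|^2/\eps\big).
\end{equation}
We first show that $\hat g$ is entire. Let $B$ be the convolution of $\overline{\hat g}$ with $e^{-u^2}$, a non-zero entire function. Integrating in $\xi'$ against translates of the Gaussian, we see that $\hat g(u)\sigma(u+\xi)B(u+\xi')$ has an entire extension for all $\xi,\xi'\in\rd$. Hence $\hat g$ has a meromorphic extension $h$. At any given point of $\bC^d$ the other two factors are non-zero for suitable real $\xi,\xi'$, so $h$ is entire.

Choose $u_0\in\rd$ with $h(u_0)\ne0$, and consider the even entire function
\[
\Phi(\zeta)=h(u_0+\zeta)h(u_0-\zeta)e^{4\eps\zeta^2}.
\]
We have $\Psi_{\xi,\xi'}(\zeta)=\sigma(\zeta)h(\zeta-\xi)\overline{h(\bar\zeta-\xi')}$. Taking $\xi=u-u_0-v$ and $\xi'=u-u_0+v$ in \eqref{Psi}, we obtain
\[
\sup_u|\sigma(u+i\eta)|\cdot\sup_v|\Phi(v+i\eta)|\lesssim\exp\big((\pi^2/\eps-4\eps)|\eta|^2\big).
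\]
The first factor is positive and lower semicontinuous in $\eta$, so $\Phi$ is bounded on every tube $|\im\zeta|\le\rho$. We apply the three lines theorem to $\mu\mapsto\Phi(\mu\eta)$ on $|\im\mu|\le1$. As $\Phi$ is even, it gives $\sup_v|\Phi(v+i\eta)|\ge|\Phi(0)|>0$. This proves (iv).
\end{proof}

The proofs show that Propositions \ref{direct} and \ref{converse}(i) hold uniformly for families of symbols which satisfy the assumptions uniformly.

\section{Applications to evolution equations}

We can now state and prove the main result.

\begin{theorem}\label{main}
Let $P$ be an operator of the form \eqref{P} satisfying the forward Hadamard--Petrowsky condition.

{\rm(i)} If $\theta_P=-\infty$, there is $N$ such that, for every $t>0$ outside a discrete set and every $g\in L^2(\rd)\setminus\{0\}$,
\[
\sup_{z,w\in\R^{2d}}(1+|w-z|)^N|\langle T_t\pi(z)g,\pi(w)g\rangle|=\infty.
\]

{\rm(ii)} If $\theta_P>-\infty$, define $r$ by \eqref{r} and $\eps_*(t)\in(0,\infty)$ by \eqref{eps}. Let $t_0>0$.
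\begin{itemize}
\item[(a)] If $\eps<\eps_*(t_0)$, then $T_t$ satisfies \eqref{decay} uniformly for $t$ near $t_0$, with the window $g_a$. Here $a>0$ is arbitrary if $r<2$, and $a=2\eps_*(t_0)$ if $r=2$.
\item[(b)] If $\eps>\eps_*(t_0)$, there is no $g\in L^2(\rd)\setminus\{0\}$ for which $T_t$ satisfies \eqref{decay} uniformly for $t$ near $t_0$. In particular, no exponent larger than $r$ is possible.
\end{itemize}
When $r\ge1$ and $t_0$ lies outside a discrete set, the estimate in {\rm(b)} fails already at the single time $t_0$.
\end{theorem}

\begin{proof}
Part (i) follows from Proposition \ref{lower}(iii) and the first assertion of Proposition \ref{converse}.

Let $-\infty<\theta<0$, so that $s=1/r=1-\theta$, and put $A_*=b_P^{-1}(e/t_0)^{s-1}$. By Theorem \ref{gevrey} and Stirling's formula, $\sigma(t,\cdot)$ satisfies \eqref{GA} uniformly for $t$ near $t_0$ if $A>A_*$, and does not if $A<A_*$. Since $\eps_*(t_0)=\frac1r(2\pi/A_*)^r$, Propositions \ref{direct}(ii) and \ref{converse}(i) give (a) and (b).

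Now let $\theta\ge0$. By \eqref{up} and Proposition \ref{direct}(i), for every $\rho\ge0$ and $t$ near $t_0$,
\[
|\langle T_t\pi(z)g_a,\pi(w)g_a\rangle|\lesssim\exp\Big(-\frac a2|\xi-\xi'|^2+tH(\rho)+2a\rho^2-2\pi\rho|y|\Big).
\]
If $\theta=0$, take $\rho$ slightly smaller than $\rho_P$. If $0<\theta<1/2$, so that $\nu>2$, take $\rho=(2\pi|y|/(\nu\kappa t))^{r-1}$. The last three terms then add up to $-(\eps_*(t)+o(1))|y|^r$ as $|y|\to\infty$. If $\theta\ge1/2$, take $\rho=\pi|y|/(\kappa_2t+2a)$. The same terms add up to
\[
-\Big(\frac{\pi^2}{\kappa_2t+2a}+o(1)\Big)|y|^2.
\]
In this case $\eps_*(t)$ is the positive root of $4\eps^2+\kappa_2t\eps=\pi^2$. So for $a=2\eps_*(t_0)$ both $a/2$ and $\pi^2/(\kappa_2t_0+2a)$ equal $\eps_*(t_0)$. In all three cases (a) follows from $|w-z|^r\le|y|^r+|\xi-\xi'|^r$.

Finally, suppose that \eqref{decay} holds for some window at a time $t$ outside the discrete set of Proposition \ref{lower}. We compare that proposition with parts (ii), (iii) and (iv) of Proposition \ref{converse}. In the three cases we find, respectively,
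\[
\eps\le2\pi\rho_P,\qquad
\kappa t\le\frac1\nu(r\eps)^{1-\nu}(2\pi)^\nu,\qquad
\kappa_2t\le\frac{\pi^2}\eps-4\eps.
\]
When $\kappa_2=0$, the last inequality holds because $\sigma(t,\cdot)$ is unbounded on $\bC^d$. Each inequality says that $\eps\le\eps_*(t)$. This proves the last assertion of the theorem, and (b) follows by continuity of $\eps_*$.
\end{proof}

In the examples the normalization $H(0)\le-1$ is understood where needed.

\begin{example}\label{ex1}
A hyperbolic operator satisfies \eqref{cnr} with $\nu=1$, by \cite[Proposition 5.4]{CNR}. Hence $r=2$, $\kappa_2=0$ and $\eps_*(t)=\pi/2$ for all $t$. This is the threshold in Hardy's theorem for the short-time Fourier transform \cite{GZ}.

For the heat operator $\kappa_2=4\pi^2$, and
\[
\eps_*(t)=\frac\pi2\big(\sqrt{1+\pi^2t^2}-\pi t\big).
\]
This exceeds the constant $\pi/(2+4\pi t)$ given by the window $e^{-\pi|x|^2}$, whose Gabor matrix is computed in \cite{Be}.

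For $\partial_t+(-\Delta)^k$, $k\ge2$, the inequality $|\im\sqrt{\zeta^2}|\le|\im\zeta|$ reduces the computation of $H$ to dimension one. We get $\nu=2k$ and
\[
\kappa=(2\pi)^{2k}\max_{0<\phi<\pi}\frac{-\cos2k\phi}{\sin^{2k}\phi}=(2\pi)^{2k}\Big(\sin\frac\pi{4k-2}\Big)^{1-2k}.
\]
So $r=2k/(2k-1)$ and $\eps_*(t)=(2k-1)(2k)^{-r}\sin\big(\frac\pi{4k-2}\big)t^{1-r}$. This is the sharp heat kernel constant of \cite{EP,BD}.
\end{example}

\begin{example}\label{ex2}
Let $d=1$ and $P(\lambda,\zeta)=\lambda+1+\zeta^{2k}-i\zeta^p$, with $p>2k\ge2$. Then $d_\lambda=|P(i\tau,\xi)|\ge1+\xi^{2k}$, and for $1\le j\le p$
\[
\big|\partial_\xi^jP/P\big|^{1/j}\lesssim d_\lambda^{(p-2k-j)/(2kj)}\le d_\lambda^{(p-2k-1)/(2k)}.
\]
This order is attained for $j=1$ and $\tau=\xi^p$, as $\xi\to\infty$. By \eqref{dist},
\[
\theta_P=1-\frac{p-1}{2k},\qquad r=\frac{2k}{p-1}.
\]
If $p=2k+1$, the root has real part $-(1+p\eta)\xi^{2k}$ at $\xi+i\eta$, up to terms of lower order in $\xi$. Hence $\rho_P=1/p$.

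If $p>2k+1$, the localizations are $\mu+B\pm ipB^{1/r}z$ with $B\ge0$, up to constant factors and imaginary translations in $\mu$. The zero issuing from $-B$ is expressed by Lambert's function, and the pinch radius is $e^{B-1}/(pB^{1/r})$. It is smallest for $B=1/r$. In both cases we obtain
\[
\eps_*(t)=(2\pi/p)^r\,t^{1-r}.
\]
\end{example}

\begin{example}\label{ex3}
The two factors of
\[
P(\lambda,\zeta)=(\lambda+1-i\zeta_2)(\lambda+1+\zeta_1^2-i\zeta_1^5)
\]
have exponents $2$ and $1/2$. However, for $\tau=\xi_2=\xi_1^5$ we have $d_\lambda=1$ and $|\partial_{\xi_1}P/P|\asymp\xi_1^2$ as $\xi_1\to\infty$. Hence $\theta_P=-\infty$, and the product does not even have super-polynomial decay.

Exceptional times do occur. For $P=(\lambda+1-i\zeta^2)^2+1$ we have $\theta_P=-\infty$, but $\sigma(t,\xi)=e^{-t+it\xi^2}\sin t$ vanishes identically when $t\in\pi\mathbb N$.
\end{example}

The last result shows that the exponent $\nu/(\nu-1)$ of \cite{CNR} is attained for every rational $\nu\ge2$.

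\begin{proposition}
For $d=2$, every rational number in $(0,2]$ is the exponent \eqref{r} of some operator.
\end{proposition}

\begin{proof}
Examples \ref{ex1} and \ref{ex2}, the latter with an idle variable, give $r=2$ and all rational $r\le1$. For the remaining values take integers $1\le j<p$, and set $k=2p-1+j$ and $\nu=2p/(p-j)$. Every rational $\nu>2$ arises in this way, and $2p\le k<3p$. With a small $c>0$ define
\[
W=\zeta_1^2+\zeta_2^2,\qquad L=\lambda+W,\qquad U=\frac{c\zeta_2^2(W+2\lambda)}{L^2}=\frac{c\zeta_2^2}W\Big(1-\frac{\lambda^2}{L^2}\Big),
\]
\[
Z=WU^p,\qquad E=\lambda+Z,\qquad G=\lambda-iZ+ZU^{k-p}+\frac WE.
\]
Then $P=L^{2k+2p}EG$ is a polynomial, monic in $\lambda$. By Lemma \ref{positive} it suffices to show that $H(\rho)\asymp\rho^\nu$ for large $\rho$.

\emph{Upper bound.} Let $P(\lambda,\zeta)=0$, $\zeta=\xi+i\eta$, and assume that $\re\lambda\ge K\langle\eta\rangle^2$ with $K$ large. Put $R=|\zeta|$ and $v=|U|$. The implicit constants below do not depend on $c$ or $K$. We have $\re L>R^2\ge|W|$, hence $v\le3c|\zeta_2|^2/|L|\le3c$ and $|Z|\le|\zeta_2|^2$. The number $\lambda$ is an eigenvalue of
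\[
\begin{pmatrix}iZ-ZU^{k-p}&i\sqrt W\\ i\sqrt W&-Z\end{pmatrix},
\]
and $|\im\sqrt W|\le|\eta|$. So $|\lambda|\le R+2|Z|$ and $\re\lambda\le|\eta|+2|Z|$.

The second inequality shows that $\beta=\langle\eta\rangle/|\zeta_2|$ is small. The first gives $|\lambda/L|\le\beta+2v^p$. Therefore $W$, $U$ and $Z$ are non-zero and have arguments $O(\beta+v^{2p})$. Moreover $|Z|\asymp R^2v^p$ and $\beta\le\langle\eta\rangle/(Rv^{1/2})$. Since $\re E\ge\re\lambda+|Z|/2$ and $|E|\le R+3|Z|$,
\[
\re\frac WE\ge\frac{R^2\re E}{2|E|^2}-\frac{2R|\eta|}{|E|}
\ge\frac{R^2\re E}{4|E|^2}-\frac{4|\eta|^2}{\re E}
\ge c_1\min\{R^2v^p,v^{-p}\}-1.
\]
Put $S=1+R^2v^k+\min\{R^2v^p,v^{-p}\}$. The real part of the equation $G=0$ yields
\[
\re\lambda+c_2S\le C+|\im Z|\le C+C\langle\eta\rangle Rv^{p-1/2}+CR^2v^{3p}.
\]
If $c$ is small, the last term is absorbed on the left, because $k<3p$. Next, $Rv^{p-1/2}$ is at most $(R^2v^p)^{1/2}$, and it equals $(R^2v^k)^{1/2}(v^{-p})^{j/(2p)}$. Whichever term gives the minimum in $S$, we get $Rv^{p-1/2}\le S^{1-1/\nu}$. Young's inequality now gives $\re\lambda\lesssim\langle\eta\rangle^\nu$.

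\emph{Lower bound.} Fix $c$. For $u\to0^+$ choose $\xi\in\R^2$ with $W=u^{-p-k}$, $c\xi_2^2/W=u$ and $\xi_2>0$. Put $M=u^{-p}$ and $\lambda=M+iu^{-k}$. Then $U=u(1+O(u^{2p}))$ and $Z=u^{-k}+o(M)$, so that
\[
G\sim\Big(2+\frac1{1+i}\Big)M,\qquad\partial_{\xi_2}G\sim-\frac{2ip\,u^{-k}}{\xi_2}.
\]
The logarithmic derivatives of $L$ and $E$ in $\xi_2$ are $O(1/\xi_2)$. Hence
\[
|\partial_{\xi_2}P/P|\asymp u^{p-k}/\xi_2\asymp u^{(p-j)/2}=M^{-1/\nu}.
\]
By \eqref{dist}, $P(\lambda,\cdot)$ has a zero within distance $CM^{1/\nu}$ of $\xi$. Thus $H(CM^{1/\nu})\ge M$ for large $M$.
\end{proof}

\begin{remark}
By \cite[Theorem 4.2]{CNR}, for $s\ge1/2$ and a non-zero window in the Gelfand--Shilov space $S^s_s(\rd)$, the estimate \eqref{decay} with $r=1/s$ and some $\eps>0$ is equivalent to $|\partial^\alpha\sigma|\le C^{|\alpha|+1}(\alpha!)^s$. So the exponent in Theorem \ref{main} is achieved by every window in $S^{1/r}_{1/r}(\rd)$.

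The upper bounds restrict to any lattice, whereas the optimality statements concern the continuous Gabor matrix. For $r<1$ we have proved optimality only for estimates which are locally uniform in time. For $\theta_P=-\infty$ we have not determined the exact polynomial order of decay.
\end{remark}

\end{document}
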